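\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Art}{\mathcal{A}^\delta_{t,g-t}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}

\title{The Gauss Map on Theta Divisors of Non-Simple Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

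\begin{document}
\maketitle

\begin{abstract}
We extend Podelski's formula for the degree of the Gauss map to theta divisors with arbitrary singularities. We then determine the singular locus of the theta divisor and the Gauss degree for a general member of every locus $\Art$ of non-simple principally polarized abelian varieties, with no restriction on $\delta$, $t$ or $g$. The singularities are always transversal $\mathrm{A}_1$, and the degree is given by a single formula, apart from an explicit series of exceptions of type $(2,\dots,2)$. Whenever the singular locus has positive dimension, $\Art$ is an irreducible component of an Andreotti-Mayer locus.
\end{abstract}

\section{Introduction}
Let $(A,\Theta)\in\mathcal{A}_g$ be a principally polarized abelian variety (ppav) of dimension $g\geq 2$, and let $L=\BO_A(\Theta)$. The differential of the theta function defines the Gauss map
\[ \GG_\Theta:\Theta\dashrightarrow \PP(T_0^\vee A)\simeq\PP^{g-1}\,. \]
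Its degree equals $g!$ exactly when $\Theta$ is smooth. It stratifies $\mathcal{A}_g$ in a way that gives a weak solution to the Schottky problem \cite{CGS,CK}. The degree is known for Jacobians, for general Prym varieties \cite{Verra} and for isolated singularities \cite{CGS}. Podelski \cite[Thm.~1]{Pod} treated \emph{transversal $\mathrm{A}_1$ singularities}, those with local equation $z_1^2+\dots+z_m^2=0$, and proved
\begin{equation}\label{eq:Pod}
\deg\GG_\Theta=g!-2(-1)^{\dim B}\chi(B)-(-1)^{\dim C}\chi(C)\,,
\end{equation}
where $B=\Sing(\Theta)$ and $C\in|L|_B|$ is general.

We first remove the hypothesis on the singularities. The characteristic cycles of the perverse nearby and vanishing cycles of a local equation of $\Theta$ glue to effective cycles
\[ \mathrm{CC}(\Psi)=\Lambda_\Theta+\sum_Z\kappa_Z\Lambda_Z\,,\qquad \mathrm{CC}(\Phi)=\sum_Z\mu_Z\Lambda_Z\,, \]
where $\Lambda_Z$ is the conormal variety of a subvariety $Z\subset\Sing(\Theta)$. On $\PP T^\vee A=A\times\PP^{g-1}$ let $\ell=c_1(L)$, let $h$ be the hyperplane class, and put $p_i(Z)=\ell^ih^{g-1-i}\cdot[\PP\Lambda_Z]\geq0$.

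\begin{maintheorem}\label{thm:formula}
For every $(A,\Theta)\in\mathcal{A}_g$,
\[ \deg\GG_\Theta=g!-\sum_Z\Big(\kappa_Z\,p_0(Z)+\mu_Z\sum_{i\geq1}p_i(Z)\Big)\,. \]
\end{maintheorem}

Formula \eqref{eq:Pod} is the case $\kappa_B=2$, $\mu_B=1$. Theorem \ref{thm:formula} is a short consequence of the description of these cycles by Parusi\'nski and Pragacz \cite{PP}, and may be seen as a Lagrangian form of \cite[Prop.~4.4]{Fulton}. The difficulty in applying any such formula is to find the singular locus. Our main result does this at the general point of every component of the locus of indecomposable non-simple ppav's.

Let $\delta=(d_1,\dots,d_k)$ with $k\geq1$ and $2\leq d_1\mid\dots\mid d_k$, and let $d=d_1\cdots d_k$. For $k\leq t\leq g/2$, the irreducible locus $\Art\subset\mathcal{A}_g$ consists of the ppav's with complementary abelian subvarieties $Y$ and $X$, of dimensions $t$ and $r=g-t$, whose induced polarizations $L_Y$ and $L_X$ have type $(1,\dots,1,d_1,\dots,d_k)$. It has codimension $rt$ \cite[Sec.~9]{Deb}. Let $\pi:X\times Y\to A$ be the addition map, of degree $d^2$, and let $B_X$, $B_Y$ be the base schemes of $|L_X|$, $|L_Y|$. We call $\delta$ \emph{binary} if $\delta=(2,\dots,2)$. We call $(\delta,t)$ \emph{exceptional} if $\delta$ is binary and $k<t<2^k$, and we then put
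\[ \nu=2^{t-1}(2^{t-k}-1)\,. \]

\begin{maintheorem}\label{thm:sing}
For all $\delta$, $t$ and $g$, the theta divisor of a general $(A,\Theta)\in\Art$ has at most transversal $\mathrm{A}_1$ singularities. More precisely:
\begin{enumerate}[i)]
\item If $d\leq t$, then $\Sing(\Theta)=\pi(B_X\times B_Y)$, which is smooth of dimension $g-2d$.
\item Let $(\delta,t)$ be exceptional. If $t<r$, then $\Sing(\Theta)$ is a disjoint union of $\nu/d$ translates of smooth complete intersections of $t$ members of $|L_X|$. If $t=r$, it consists of $\nu(2\cdot t!-\nu)$ nodes.
\item In all other cases $\Theta$ is smooth.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:degree}
Let $(A,\Theta)\in\Art$ be general. If $(\delta,t)$ is not exceptional, then
\[ \deg\GG_\Theta=t!\,r!\left(\sum_{j=0}^{d-1}\binom tj\binom rj-\binom{t-1}{d-1}\binom{r-1}{d-1}\right). \]
If $(\delta,t)$ is exceptional, then
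\[ \deg\GG_\Theta=\begin{cases} g!-\nu\,g\,(r-1)!\binom rt & \text{if } t<r\,,\\ g!-2\nu(2\cdot t!-\nu) & \text{if } t=r\,.\end{cases} \]
\end{maintheorem}

The description of the singular locus for the three types $(2)$, $(3)$ and $(2,2)$ goes back to Debarre \cite{Deb}. Podelski deduced the Gauss degree for these types when $t\geq d$, and left open for which $\delta$, $t$, $g$ the same description holds \cite[Sec.~4.2]{Pod}. Theorem \ref{thm:sing} answers this question. It also extends to all types Debarre's theorem on the Andreotti-Mayer loci $\mathcal{N}^{(g)}_j=\{\dim\Sing(\Theta)\geq j\}$.

\begin{introcorollary}\label{cor:AM}
If $d\leq t$ and $g>2d$, then $\Art$ is an irreducible component of $\mathcal{N}^{(g)}_{g-2d}$. If $(\delta,t)$ is exceptional and $g>2t$, then $\Art$ is an irreducible component of $\mathcal{N}^{(g)}_{g-2t}$.
\end{introcorollary}

For instance, if $g\geq9$ and $t\geq4$, the types $(4)$ and $(2,2)$ give two components of $\mathcal{N}^{(g)}_{g-8}$ with the same Gauss degree.

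Along the way we show that the base scheme of a general polarized abelian variety is smooth (Proposition \ref{prop:base}). Base points of general polarizations were studied for type $(1,\dots,1,d)$ by Debarre, Hulek and Spandaw \cite{DHS}, and for type $(1,2,\dots,2)$ by Nagaraj and Ramanan \cite{NR}. Generality is needed: Huang and Jiang \cite[Ex.~6.1]{HJ} give a threefold of type $(1,1,3)$ with non-reduced base scheme.

The proof of Theorem \ref{thm:sing} raises the dimension of $X$ one step at a time, using Mumford's rank one degenerations \cite{Mum}, which also underlie the methods of \cite{DHS,CvdG}. New singular points can only come from divisors with two singular points whose difference is general. We control these divisors in two ways. The first uses the heat equation and pencils of singular quadrics, following ideas of Ciliberto and van der Geer \cite{CvdG}. The second uses monodromy to exclude additive relations in the fibers of a Gauss map, in the spirit of \cite{Kr,LS}.

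Section \ref{sec:formula} proves Theorem \ref{thm:formula}. Section \ref{sec:families} contains the degeneration arguments. Section \ref{sec:Art} deduces the remaining statements. The ground field is $\CC$.

\section{Theta Divisors with Arbitrary Singularities}\label{sec:formula}
Let $b:\tilde A\to A$ be the blowup of the scheme $\Sing(\Theta)$, with exceptional divisor $E$. We use the following facts from \cite[Cor.~2.4, Rem.~2.5 and proof of Thm.~3.1]{PP}. The support of $b^*\Theta$ lies in $\PP T^\vee A$, the class $\ell-E$ restricts to $h$ on it, and as cycles
\[ [b^*\Theta]=\PP\,\mathrm{CC}(\Psi)\,,\qquad [E]=\PP\,\mathrm{CC}(\Phi)\,. \]

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The variety $\PP\Lambda_\Theta$ is the graph of $\GG_\Theta$. Hence
\[ \deg\GG_\Theta+\sum_Z\kappa_Zp_0(Z)=\ell(\ell-E)^{g-1}=\ell^g-\sum_{i=1}^{g-1}\ell^i(\ell-E)^{g-1-i}E\,. \]
Here $\ell^g=g!$, and the $i$-th term of the last sum is $\sum_Z\mu_Zp_i(Z)$.
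\end{proof}

If $Z$ is smooth, then $\PP\Lambda_Z$ is its projectivized conormal bundle, so $p_i(Z)=\int_Z\ell^i\,c(\Omega_Z)$. For transversal $\mathrm{A}_1$ singularities, $b$ is the blowup of the smooth scheme $B=\Sing(\Theta)$, along which $\Theta$ has multiplicity two. We recover \eqref{eq:Pod} in the form
\begin{equation}\label{eq:A1}
g!-\deg\GG_\Theta=\int_Bc(\Omega_B)\Big(1+\frac1{1-\ell}\Big)\,.
\end{equation}

\section{Families of Divisors on a General Abelian Variety}\label{sec:families}

\subsection{Generalities on Theta Functions}
Fix $\delta$ and put $(e_1,e_2,\dots)=(d_k,\dots,d_1,1,1,\dots)$. For $n\geq0$ let $D_n=\mathrm{diag}(e_1,\dots,e_n)$ and $G_n=\ZZ^n/D_n\ZZ^n$. For $\tau$ in the Siegel space $\mathfrak{H}_n$, the functions
\[ \phi_\gamma(x)=\sum_{m\in\gamma}\exp(\pi i\,m^T\tau m+2\pi i\,m^Tx)\,,\qquad\gamma\in G_n\,, \]
form a basis of the sections of a line bundle $L_X$ of type $D_n$ on
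\[ X=\CC^n/(\ZZ^n+\tau D_n\ZZ^n)\,. \]
This identifies $\HH^0(X,L_X)$ with $V_n=\CC^{G_n}$. For $n\geq k$ we write $G=G_n$ and $V=V_n$, since these do not depend on $n$. Put $T_X=T_0X$. The heat equation says that for $q\in V_n$ we have $\dd_\tau q=\Hess_xq$ in $\Sym^2T_X^\vee$, up to a universal non-zero constant.

In the proofs, \emph{general} means outside a set of measure zero, which may depend on the choices made earlier. The properties that we establish by induction are constructible on a moduli space with level structure. Such a property holds on a dense Zariski open set as soon as it holds for a set of periods of positive measure. A general $X$ has endomorphism ring $\ZZ$. In particular:
\begin{equation}\label{eq:span}
\text{the tangent lines to any irreducible curve in $X$ span $T_X$.}
\end{equation}

Suppose $\delta$ is binary. Then all the $\phi_\gamma$ are even. A $2$-torsion point is called \emph{odd} if the involution $-1$ acts by $-1$ on the fiber of $L_X$ there. These are the points $\frac12(m+\tau D_nm')$ with $m^TD_nm'$ odd. They form a subset $O_X\subset B_X$, and for $n\geq k$
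\begin{equation}\label{eq:odd}
|O_X|=d\cdot2^{n-1}(2^{n-k}-1)\,.
\end{equation}
If $\delta$ is not binary, we put $O_X=\emptyset$.

Let $X$ and $Y$ be two such varieties of dimensions at least $k$, and denote the basis for $Y$ by $\psi_\gamma$. Then
\begin{equation}\label{eq:theta}
\theta(x,y)=\sum_{\gamma\in G}\phi_\gamma(x)\psi_\gamma(y)
\end{equation}
is the Riemann theta function of the lattice of pairs $(m,m')$ with the same class in $G$. Its divisor is $\pi^*\Theta$ for a ppav $(A,\Theta)\in\Art$, and this construction parametrizes $\Art$ \cite[Sec.~9]{Deb}.

\subsection{Rank One Degenerations}\label{sec:deg}
We recall the construction of \cite{Mum} in our coordinates. Write a point of $\mathfrak{H}_{n+1}$ as $\left(\begin{smallmatrix}\tau'&a\\a^T&\tau''\end{smallmatrix}\right)$ with $\tau'\in\mathfrak{H}_n$ and $a\in\CC^n$. Let $X'$ be the variety with period $\tau'$, and let $e=e_{n+1}$. An element $q\in V_{n+1}$ is a tuple $(q^l)_{l\in\ZZ/e}$ of elements of $V_n$. Put
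\[ \epsilon=\exp(2\pi i\tau'')\,,\qquad u=\exp(2\pi ix_{n+1}+\pi i\tau'')\,,\qquad v=\epsilon/u\,. \]
Then $q$ becomes the case $l=0$ of
\begin{equation}\label{eq:F}
\begin{aligned}
F^l(x,u,v)&=\sum_{j\in\ZZ}u^{j(j+1)/2}v^{j(j-1)/2}q^{l+j}(x+ja)\\
&=q^l(x)+u\,q^{l+1}(x+a)+v\,q^{l-1}(x-a)+O(uv)\,.
\end{aligned}
\end{equation}
The other $F^l$ arise by translating by multiples of the last column of the period matrix.

For fixed $(\tau',a)$ we obtain a proper family $(X_\epsilon)$ over a disc. It is covered by $e$ charts with coordinates $(x,u,v)$, in which $uv=\epsilon$ and $q$ is given by $F^l$. The lattice of $X'$ acts on each chart by maps $(x,u,v)\mapsto(x+\omega,\lambda u,\lambda^{-1}v)$. The singular locus of $X_0$ consists of the $e$ copies $\{u=v=0\}$ of $X'$. Its smooth locus consists of the $e$ bundles $\{v=0,u\neq0\}$ over $X'$. The tangent spaces of the fibers are spanned, at smooth points, by the $\partial_{x_i}$ and $u\partial_u-v\partial_v$.

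If $\delta$ is binary, then $e\leq2$ and $-1$ acts by $(x,u,v)\mapsto(-x,v,u)$. On the smooth locus of $X_0$ it sends $(l;x,x+a)$ to $(l+1;-x-a,-x)$ and inverts $u$.

\subsection{Non-Isolated Singularities}
By a \emph{family} we mean a morphism $S\to\PP V$, $s\mapsto[q_s]$, from a smooth connected projective variety. It does not depend on $\tau$. For $X$ of dimension $n\geq k$ put
\[ \DD=\{q_s(x)=0\}\subset X\times S\,,\qquad R=\{q_s(x)=0,\ \dd_xq_s(x)=0\}\,. \]
Let $\eta=\dd_sq$. On the fiber of $R$ over $s$ it is a section of $L_X\otimes T^\vee_sS$, and its zero set in $R$ is $\Sing(\DD)$.

\begin{lemma}\label{lem:heat}
Fix a family and let $X$ be general. Let $W\subset R$ be an irreducible closed subvariety whose image in $S$ has codimension $c$. Let $Z$ be a component of a general fiber of $W$ over this image, and suppose $f=\dim Z\geq1$. Then $c\geq f+2$. If $c=f+2$ and $\eta|_Z\neq0$, then $[\eta]:Z\dashrightarrow\PP T_s^\vee S$ is generically finite onto its image.
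\end{lemma}
\begin{proof}
Let $m\geq2$ be the multiplicity of $q_s$ at $x$ for general $(x,s)\in W$. Stratifying the relative Hilbert scheme, we can parametrize all pairs $(\tau,W)$ by countably many manifolds on which $c$ and $m$ are constant. By Sard's theorem a general $\tau$ is a regular value for all of them. So $W$ deforms to a variety $\WW$ over a neighborhood of $\tau$, with $c$ and $m$ constant.

Near a general point of $Z$, the map $\WW\to S\times\mathfrak{H}_n$ is a submersion onto a submanifold of codimension $c$, which is itself submersive over $\mathfrak{H}_n$. The conormal space
\[ N\subset T^\vee_sS\oplus\Sym^2T_X^\vee \]
of this submanifold at $(s,\tau)$ has dimension $c$ and injects into $T_s^\vee S$.

Let $P$ be a differential operator in $x$ with constant coefficients, of order at most $m-2$. Both $Pq$ and $\dd_xPq$ vanish on $\WW$. Hence the heat equation gives
\begin{equation}\label{eq:conormal}
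(\dd_sPq,\ \Hess_xPq)(x)\in N
\end{equation}
for $x$ in an open subset of $Z$. Choose $P$ of order $m-2$ such that $H=\Hess_xPq$ is not identically zero on $Z$. Then $H$ is a section of $L_X\otimes\Sym^2T_X^\vee$ on $Z$, and $T_xZ\subset\ker H(x)$ at smooth points of $Z$.

We claim that $[H]$ maps no irreducible curve $\Gamma\subset Z\setminus\{H=0\}$ into a line. If $[H]$ were constant on $\Gamma$, all tangent lines of $\Gamma$ would lie in a fixed kernel, against \eqref{eq:span}. Otherwise, for general $x,x'\in\Gamma$, the forms $H(x)$ and $H(x')$ span the pencil, and both vanish on $T_x\Gamma\times T_{x'}\Gamma$. So every form of the pencil vanishes on all these pairs, and is zero by \eqref{eq:span}. This proves the claim.

It follows that $[H]$ is generically finite and that its image is not a linear space. So the values of $H$ span a space of dimension at least $f+2$, and $c\geq f+2$ by \eqref{eq:conormal}.

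If $c=f+2$, then $N$ also injects into $\Sym^2T_X^\vee$. If moreover $\eta|_Z\neq0$, then \eqref{eq:conormal} with $P=1$ shows that $m=2$, and that $\eta$ and $H$ differ by a linear isomorphism between the two projections of $N$. So $[\eta]$ is generically finite.
\end{proof}

Let $\TT$ be the set of triples $(x_0,x_1,s)$ such that both $(x_i,s)$ lie in $R\setminus\Sing(\DD)$ and $[\eta(x_0,s)]=[\eta(x_1,s)]$.

\begin{lemma}\label{lem:T}
Fix a family, let $X$ be general, and suppose $\Sing(\DD)\subset O_X\times S$. Then $\dim\TT\leq\dim S-1$. The part of $\TT$ over a closed subset of codimension at least two in $S$ has dimension at most $\dim S-2$.
\end{lemma}
\begin{proof}
For fixed $s$, the fibers of $[\eta]$ have dimension at most one. Indeed, on the closure of a surface contained in a fiber, $\eta$ would be a section of the ample bundle $L_X$. It would vanish on a curve, whereas $O_X$ is finite.

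Let $\TT'\subset\TT$ be irreducible, with image of codimension $c$ in $S$. We show that $c\geq1$ and $\dim\TT'\leq\dim S-\min(c,2)$. Let $W_0,W_1\subset R$ be the closures of the two projections of $\TT'$. Let $f_0$, $f_1$ be their relative dimensions over the image in $S$, say with $f_0\leq f_1$. At a general point of $W_0$ the non-zero covector $\eta$ is conormal to this image, so $c\geq1$.

If $f_1=0$, then $\dim\TT'=\dim S-c$. Otherwise $c\geq f_1+2$ by Lemma \ref{lem:heat}. The fibers of $\TT'\to W_0$ lie in fibers of $[\eta]$ on $W_1$. If $c\geq f_1+3$, then $\dim\TT'\leq\dim W_0+1\leq\dim S-2$. If $c=f_1+2$, then $\TT'\to W_0$ is generically finite by Lemma \ref{lem:heat}, and again $\dim\TT'\leq\dim S-2$.
\end{proof}

\subsection{Singular Members in Codimension One}
We call a member of $|L_X|$ \emph{mild} if it is smooth, or its only singularity is one node, or $\delta$ is binary and its only singularities are two nodes $\pm x$. This is an open condition.

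\begin{proposition}\label{prop:mild}
Let $Y$ be general of dimension $t\geq\max(2,k)$, and then let $X$ be general of dimension $n\geq k$. The set of $y\in Y$ for which $\theta(\cdot,y)$ is zero or not mild has codimension at least two. The same holds for the set of non-mild members in $\PP V$.
\end{proposition}
\begin{proof}
It suffices to find a complete curve $C\subset Y$ along which $\theta(\cdot,y)$ is non-zero and mild. Indeed, $C$ meets every divisor of the simple abelian variety $Y$, and its image in $\PP V$ is a complete curve, which meets every hypersurface.

We prove a stronger statement for all $n\geq0$. Write $G=G_n\times G^n$, where $G^n=\prod_{j>n}\ZZ/e_j$. For $\beta\in G^n$ put
\[ q^\beta_y=\sum_{\gamma\in G_n}\psi_{(\gamma,\beta)}(y)\,\phi_\gamma\,,\qquad\Theta^\beta=\{q^\beta_y(x)=0\}\subset X\times Y\,. \]
As in \eqref{eq:theta}, this is a theta function with characteristic, so $\Theta^\beta$ is the pullback of a theta divisor under an isogeny.

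A \emph{critical point} over a smooth connected complete curve $C\subset Y$ is a solution $(\beta,x,y)$ of $q^\beta_y(x)=0$, $\dd_xq^\beta_y(x)=0$ with $y\in C$. Its \emph{value} is $y$. It is \emph{non-degenerate} if it is a reduced isolated solution in $X\times C$. Equivalently, the $x$-Hessian is non-degenerate and the derivative along $C$ is non-zero. We prove by induction:
\begin{quote}
$(P_n)$ For general $X$ of dimension $n$, there is a curve $C$ over which all critical points are non-degenerate, and two distinct ones have the same value only if $\delta$ is binary and they are $(\beta,\pm x,y)$.
\end{quote}
The condition is Zariski open in $X$ and in the translates of $C$. So it is enough to find one such $X$.

Each divisor $\{\psi_\gamma=0\}$ is the pullback of a smooth theta divisor. It is thus smooth and ample, hence irreducible. These divisors are distinct, and $(P_0)$ follows.

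Now let $X'$ be general of dimension $n$, and let $C$ be as in $(P_n)$. We use the degeneration of Section \ref{sec:deg}. We have $G^n=\ZZ/e\times G^{n+1}$, and we write $\beta\pm1$ for the shifts in the first factor. The divisors on $X_\epsilon\times Y$ are given in the various charts by
\[ F^\beta=q_y^\beta(x)+u\,q_y^{\beta+1}(x+a)+v\,q_y^{\beta-1}(x-a)+O(uv)\,,\qquad\beta\in G^n\,. \]

\emph{Step 1: relations in Gauss fibers.} Assume $n\geq1$. By \eqref{eq:span}, the relative Gauss maps
\[ \Theta^\beta\dashrightarrow Y\times\PP T_{X'}^\vee\,,\qquad(x,y)\mapsto(y,[\dd_xq^\beta_y])\,, \]
are quasi-finite on the locus $\dd_xq^\beta_y\neq0$. Let $\Omega$ be the open set of pairs $(y,\xi)$ such that all $q^\beta_y$ are smooth and $\xi$ is a regular value of their Gauss maps. Over $\Omega$ the maps are finite \'etale. Let $\Gamma=\bigsqcup\Gamma^\beta$ be the union of their fibers over a base point. We regard its elements as germs of maps $\Omega\to X'$.

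\emph{Claim.} If $z,w,z',w'\in\Gamma$, $z\neq w$, and $w-z=w'-z'$ identically, then either $(z',w')=(z,w)$, or $\delta$ is binary and $(z',w')=(-w,-z)$.

The divisor $\Theta^\beta\cap(X'\times C)$ is smooth and ample, hence irreducible. So $\Theta^\beta$ is irreducible, and the monodromy is transitive on each $\Gamma^\beta$. At a non-degenerate critical point, for general $\xi$, exactly two points of the Gauss fiber come together, and a small loop in $C$ exchanges them. If no other critical point has the same value, the monodromy of this loop on $\Gamma$ is a transposition. We call the pairs obtained in this way, and their monodromy conjugates, \emph{vanishing pairs}.

For a vanishing pair $\{z,z^*\}$ the germ $z-z^*$ is not constant, since it is non-zero and has a continuation tending to zero. Let $\sum_{z\in\Gamma}\rho_zz=0$ be an identity with integer coefficients. Applying the transposition and subtracting, we get $(\rho_z-\rho_{z^*})(z-z^*)=0$. So $\rho$ is constant on every vanishing pair. We apply this to $\rho=[w]+[z']-[z]-[w']$.

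Let $\delta$ be binary. A zero of $y\mapsto q^\beta_y(0)$ on $C$ gives a critical point with $x=0$, and hence a vanishing pair of opposite points. By transitivity all opposite pairs are vanishing pairs. So $[w]+[-z]=[w']+[-z']$ in the free abelian group obtained from $\ZZ^\Gamma$ by imposing $[-x]=-[x]$. This element is non-zero because $z\neq w$. Hence $\{w,-z\}=\{w',-z'\}$, as claimed.

Let $\delta$ be non-binary. Each $\Theta^\beta$ has a critical point over $C$, because these points are cut out by $n$ sections of an ample bundle on a variety of dimension $n$. So every element of $\Gamma$ lies in a vanishing pair. Suppose $\rho\neq0$. The set $\{\rho>0\}$ has one or two elements, so it is a vanishing pair which meets no other. By transitivity, the vanishing pairs then partition some $\Gamma^\beta$. They define a birational involution $\iota$ of $\Theta^\beta$ over $Y$.

An irreducible theta divisor is normal with rational singularities \cite[Thm.~1]{EL}, so the same holds for $\Theta^\beta$. As $\Theta^\beta$ is ample of dimension at least two, the Albanese variety of a resolution is isogenous to $X'\times Y$. Since $\mathrm{End}(X')=\ZZ$ and $\mathrm{Hom}(Y,X')=0$, we get $\iota(x,y)=(c\pm x,y)$ for a constant $c$. The sign is minus because $z-z^*$ is not constant.

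The sections $q^\beta_y$ form an irreducible family spanning $V_n$, so $x\mapsto c-x$ acts trivially on $|L_{X'}|$. On the other hand, it acts by inversion on the group $K(L_{X'})$ of translations preserving $L_{X'}$, which acts faithfully on $|L_{X'}|$. So $K(L_{X'})$ is killed by $2$, and $d_k=e_1=2$. This is a contradiction. Hence $\rho=0$, which proves the claim.

\emph{Step 2: the smooth locus of $X_0$.} With $z=x$ and $w=x+a$, the critical points there are the solutions of
\begin{equation}\label{eq:interior}
q_y^\beta(z)=q_y^{\beta+1}(w)=0\,,\qquad\dd_xq_y^\beta(z)+u\,\dd_xq_y^{\beta+1}(w)=0\,,\qquad u\neq0\,.
\end{equation}
For $n=0$ there are none, by $(P_0)$ and $e\geq2$.

Let $n\geq1$. Replace $C$ by a general translate and take $a$ general. Then $a$ is not a difference of critical points over $C$, so both differentials in \eqref{eq:interior} are non-zero. Let $\mathcal{Z}$ be the disjoint union over $\beta$ of the fiber products of the Gauss maps of $\Theta^\beta$ and $\Theta^{\beta+1}$, with the diagonal removed if $e=1$. The scheme \eqref{eq:interior} is the preimage of $C\times\{a\}$ under
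\[ \sigma:\mathcal{Z}\to Y\times X'\,,\qquad(z,w,y)\mapsto(y,w-z)\,. \]
Over $\Omega$ the scheme $\mathcal{Z}$ is smooth of dimension $t+n-1$. Its part over any proper closed subset of $Y\times\PP T^\vee_{X'}$ has smaller dimension. By Kleiman's transversality theorem, $\sigma^{-1}(C\times\{a\})$ is finite and reduced. It consists of general points of those components of $\mathcal{Z}$ whose image is a divisor. In particular these points lie over $\Omega$, so their values are not critical values for $X'$.

At such a point, $(\dd_yF^\beta,\dd_aF^\beta)$ is conormal to the image divisor, and $\dd_aF^\beta=u\,\dd_xq_y^{\beta+1}(w)$ has direction $\xi$. So two critical points with the same value lie over the same point $(y,\xi)$. This point is general in $\Omega$, so the equality $w-z=w'-z'$ holds for the germs. By the claim, the two critical points are equal, or $\delta$ is binary and they are exchanged by $-1$. Each of these critical points deforms to a unique non-degenerate critical point for small $\epsilon$.

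\emph{Step 3: the singular locus of $X_0$.} By properness, all other critical points of $X_\epsilon$ tend to points with $u=v=0$, and these limits are critical points $(\beta,x_0,y_0)$ for $X'$. Let $y$ be a coordinate on $C$ centered at $y_0$. The equations $F^\beta=0$, $\dd_xF^\beta=0$ determine $x$ and $y$ as functions of $(u,v)$, with
\[ y=\lambda_+u+\lambda_-v+\cdots\,,\qquad\lambda_\pm=-q_{y_0}^{\beta\pm1}(x_0\pm a)\big/\partial_yq^\beta_{y_0}(x_0)\,. \]
Both $\lambda_\pm$ are non-zero, by generality of $a$ if $n\geq1$ and by $(P_0)$ if $n=0$. The remaining equation says that $(u,v)$ is a critical point of $y$ on the curve $uv=\epsilon$. For small $\epsilon\neq0$ there are exactly two such points. They are non-degenerate, and have the distinct values $\pm2\sqrt{\lambda_+\lambda_-\epsilon}+O(\epsilon)$. In the binary case, the critical points near $-x_0$ are their images under $-1$.

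Steps 2 and 3 show that $X_\epsilon$ satisfies $(P_{n+1})$.
\end{proof}

\subsection{Raising the Dimension}
We call a family \emph{good in dimension $n$} if the following holds for general $X$ of dimension $n$: at every singular point $(x,s)$ of $\DD$, we have $x\in O_X$ and the mixed Hessian
\[ \dd_s\dd_xq:T_X\to T_s^\vee S \]
is injective. If $\delta$ is not binary, or if $\dim S<n$, this just says that $\DD$ is smooth.

\begin{proposition}\label{prop:step}
Let $S$ be a family which is good in dimension $n\geq k$. Assume one of the following:
\begin{enumerate}[a)]
\item $\dim S\leq n$;
\item $\dim S=n+1$, and on a general $X'$ of dimension $n$ the divisor $q_s$ is mild for $s$ outside a subset of codimension at least two;
\item $S=\PP V$.
\end{enumerate}
Then $S$ is good in dimension $n+1$.
\end{proposition}
\begin{proof}
In case c) we may assume $\dim S>n$, by case a). Take $X'$ general and then $a$ general. Here $e=1$, and $\DD_\epsilon\subset X_\epsilon\times S$ is given by
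\[ F=q_s(x)+u\,q_s(x+a)+v\,q_s(x-a)+O(uv)\,. \]
We show that the singular points of $\DD_\epsilon$ have the required properties for all small $\epsilon\neq0$. This gives a set of periods of positive measure, as needed. By properness, it suffices to work near a point $(p,s)\in X_0\times S$ at which
\begin{equation}\label{eq:limit}
F=0\,,\qquad\dd_xF=0\,,\qquad(u\partial_u-v\partial_v)F=0\,,\qquad\dd_sF=0\,.
\end{equation}

We use the following criterion.
\begin{quote}
$(*)$ Suppose $F=\sum_{i=0}^nx_ig_i$ near $(p,s)$. Suppose that the $x_i$ do not depend on $s$, and that their common zeros on $X_\epsilon$ are odd points at which they are coordinates. If $\dd_sg_0,\dots,\dd_sg_n$ are independent at $(p,s)$, then the nearby singular points of $\DD_\epsilon$ have the required properties.
\end{quote}
Indeed, $\dd_sF=\sum x_i\,\dd_sg_i=0$ forces all $x_i$ to vanish, and the mixed Hessian is then $(\dd_sg_i)_i$.

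\emph{Case 1: $p$ is a singular point of $X_0$.} Then $p=(o,0,0)$, and $(o,s)$ is a singular point of the divisor $\DD'\subset X'\times S$. So $o\in O_{X'}$. In particular $\delta$ is binary, and $n>k$ by \eqref{eq:odd}, so $n\geq2$. By goodness, the equations $\partial_iq_s(o)=0$ define transversally a smooth subvariety $S_o\subset S$ of codimension $n$.

We claim that $q_s(o+a)$ vanishes transversally on $S_o$, or not at all. In case a) this holds because $S_o$ is finite. In case c) it holds because $q_s(o+a)$ is a non-zero linear form on the linear space $S_o$. In case b), $S_o$ is a curve. If the claim failed for general $a$, then by Sard's theorem a component of $R\cap(X'\times S_o)$ would dominate $X'$. It would have $f=n-1\geq1$ and $c=n$, against Lemma \ref{lem:heat}.

Let $x_1,\dots,x_n$ be coordinates centered at $o$. Near $p$, the fixed locus of $-1$ is the smooth curve $x_0=x_1=\dots=x_n=0$, where $x_0=u-\lambda v$ for a constant $\lambda\neq0$. The sign of the action on the line bundle is constant along this curve, so its points with $\epsilon\neq0$ are odd. Therefore $F=\sum x_ig_i$, with
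\[ g_0(p,s)=q_s(o+a)\,,\qquad g_i(p,s)=\partial_iq_s(o)\quad(i\geq1)\,. \]
On the fixed curve $(u\partial_u-v\partial_v)x_0=2u$, so the $x_i$ are coordinates on $X_\epsilon$ there for $\epsilon\neq0$.

If $g_0(p,s)=0$, then $(*)$ applies by the claim. If $g_0(p,s)\neq0$, there is no singular point nearby. Indeed, at such a point $\dd_sF=0$ gives $x_i=O(|x_0|)$ for $i\geq1$. Since $g_1,\dots,g_n$ are small, $F=0$ then gives $x_0=0$, so all $x_i$ vanish. But then $(u\partial_u-v\partial_v)F=2ug_0\neq0$.

\emph{Case 2: $p=(x,u,0)$ with $u\neq0$.} Here $F=q_s(x)+u\,q_s(x+a)$ on $X_0$. Let $a$ vary, and stratify the set of solutions of \eqref{eq:limit} by manifolds. A general $a$ is a regular value on all strata. Since $F$ vanishes on the strata, together with its derivatives in $x$, $u$ and $s$, we also get $\dd_aF=0$. So $q_s$ is singular at both $x$ and $x+a$, and
\[ \eta(x,s)+u\,\eta(x+a,s)=0\,. \]
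These two covectors are non-zero, since otherwise $a$ would be a difference of odd points. Hence $(x,x+a,s)\in\TT$.

In case a), Lemma \ref{lem:T} gives $\dim\TT<n$. So there are no such points for general $a$.

In cases b) and c), the non-mild locus has codimension at least two in $S$, by hypothesis or by Proposition \ref{prop:mild}. By Lemma \ref{lem:T}, the triples in $\TT$ with difference $a$ and with $q_s$ not mild form a set of dimension at most $\dim S-n-2$. In case b) this set is empty, so $q_s$ is mild, and we put $s'=s$. In case c), $p$ is a base point, so the $s'$ for which $(p,s')$ solves \eqref{eq:limit} form a linear space of dimension at least $\dim S-n-1$. We choose such an $s'$ with $q_{s'}$ mild.

The mild divisor $q_{s'}$ has two singular points. So $\delta$ is binary, $x+a=-x$ in $X'$, and $x$ is a node. As $\eta\neq0$, the $n+1$ equations of $R$ are transversal at $(x,s')$. As $a=-2x$ is general, $x$ is a regular value of the projection to $X'$ from the locus where they are transversal. Hence the $s$-differentials of
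\begin{equation}\label{eq:jets}
q_s(x),\ \partial_1q_s(x),\ \dots,\ \partial_nq_s(x)
\end{equation}
are independent at $s'$. They are also independent at $s$, since in case c) these functions are linear forms.

By evenness, $q(x'+a)=j(x')\,q(2x-x')$ for all $q\in V$, with a unit $j$ independent of $q$. The equation $\dd_sF=0$ gives $u\,j(x)=-1$. So $p$ is the unique base point above $x$, and it is fixed by $-1$. At $p$ we have, for every $q\in V$,
\[ u\partial_uF=-q(x)\,,\qquad\partial_iF=2\,\partial_iq(x)-(\partial_i\log j)(x)\,q(x)\,. \]
The involution acts by $-1$ on $T_pX_0$, so its fixed locus near $p$ is a section over the disc. This section consists of odd points, because $F$ vanishes to order exactly one at $p$ for general $q$. In fiber coordinates centered on the section we get $F=\sum x_ig_i$, where the $g_i(p,\cdot)$ have the same span as the functions \eqref{eq:jets}. So $(*)$ applies.
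\end{proof}

\section{The Family \texorpdfstring{$\Art$}{Agt}}\label{sec:Art}

\subsection{The Singular Locus}
\begin{proposition}\label{prop:base}
Let $X$ be general of dimension $n\geq k$. If $n\geq d$, then $B_X$ is smooth of codimension $d$. If $n<d$, then $B_X$ is the reduced scheme $O_X$.
\end{proposition}
\begin{proof}
For $S=\PP V$, the singular points of $\DD$ are the pairs $(x,[q])$ with $x\in B_X$ and $\dd_xq(x)=0$. If $n=k$, then $L_X$ is the $d_1$-th power of an ample bundle, so $B_X=\emptyset$ by Lefschetz's theorem. Hence $\PP V$ is good in dimension $k$, and by Proposition \ref{prop:step} in every dimension $n\geq k$.

If $n\geq d$, goodness says that $V\to T_X^\vee$, $q\mapsto\dd_xq(x)$, is injective at each base point $x$. Base points exist by ampleness. If $n<d$, this map always has a kernel, and goodness says that $x\in O_X$ and that the map is surjective.
\end{proof}

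\begin{lemma}\label{lem:start}
A general member of $\mathcal{A}^\delta_{k,k}$ has a smooth theta divisor.
\end{lemma}
\begin{proof}
Let $X=\CC^k/(\ZZ^k+\tau D_k\ZZ^k)$ be general, with Riemann form $E$. The tori
\[ P=\CC^k/(d_1D_k^{-1}\ZZ^k+\tau D_k\ZZ^k)\,,\qquad P'=\CC^k/\big(\ZZ^k+\tfrac{d_1}{d_1-1}\tau\ZZ^k\big) \]
are principally polarized by $\frac1{d_1}E$ and $\frac{d_1-1}{d_1}E$. Each is a general ppav, so their theta divisors are smooth. The two lattices intersect in the lattice of $X$. So $X$ embeds diagonally in $P\times P'$ with induced polarization $E$, and $P\times P'\in\mathcal{A}^\delta_{k,k}$.

Deform the period of $X$ in a direction $Q\in\Sym^2T_X$, keeping the complementary subvariety fixed. The theta function becomes $\theta_P\theta_{P'}+\epsilon f$. By the heat equation, the restriction of $f|_{\epsilon=0}$ to $\Theta_P\times\Theta_{P'}$ is a non-zero constant times $Q(\dd\theta_P,\dd\theta_{P'})$. As $Q$ varies, these sections have no common zero, since a product of non-zero linear forms is non-zero. By Bertini's theorem we can choose $Q$ so that the zero scheme is smooth.

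A limit of singular points as $\epsilon\to0$ lies on $\Theta_P\times\Theta_{P'}$. Complete $\theta_P,\theta_{P'}$ to local coordinates there. At the singular points $\theta_P$ and $\theta_{P'}$ are $O(\epsilon)$, so $f=O(\epsilon)$, and the other partial derivatives of $f$ vanish. The limit is then a singular point of the zero scheme above, which is impossible.
\end{proof}

\begin{proposition}\label{prop:main}
Let $X$ and $Y$ be general of dimensions $r,t\geq k$, in either order. At every singular point $(x,y)$ of $\{\theta=0\}$, the mixed Hessian $\dd_x\dd_y\theta$ has rank $\min(r,t,d)$, and
\[ (y\in B_Y\text{ and }t\leq r)\qquad\text{or}\qquad(x\in B_X\text{ and }r\leq t)\,. \]
\end{proposition}
\begin{proof}
We use induction on $r+t$, starting from Lemma \ref{lem:start}. By symmetry we may assume $r\geq t$ and $r>k$. Put $n=r-1$. Fix a general $Y$, so that the statement holds for $(X',Y)$ with $X'$ general of dimension $n$.

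By Proposition \ref{prop:base}, the blowup $\tilde Y$ of $Y$ along $B_Y$ is smooth, and $y\mapsto\theta(\cdot,y)$ defines a family $\tilde Y\to\PP V$. The fiber of $\tilde Y$ over $y\in B_Y$ maps isomorphically to $\PP U_y$, where
\[ U_y=\{\partial_\zeta\theta(\cdot,y)\mid\zeta\in T_Y\}\subset V\,,\qquad\dim U_y=\min(t,d)\,. \]
Only finitely many subspaces $U_y$ occur. For $y\in B_Y$, the point $(x,y)$ is singular exactly when $x$ is a base point of $U_y$. The mixed Hessian then has the same rank as $\dd_x:U_y\to T^\vee_{X'}$.

We check that $\PP U_y$ is good in dimension $n$. At a singular point $(x,[q])$ of its divisor $\DD$, the point $x$ is a base point of $U_y$, and $\dd_x$ has a kernel. By induction $\dd_x$ has rank $\min(n,t,d)$. So $n<\min(t,d)$, the rank is $n$, and $x\in B_{X'}=O_{X'}$.

Next, $\tilde Y$ is good in dimension $n$. Over $B_Y$ this follows by restricting to $\PP U_y$. At a singular point with $y\notin B_Y$, induction gives $x\in B_{X'}$ and $n\leq t$. The non-zero section $\theta(\cdot,y)$ is singular at the base point $x$, so $n<d$ by Proposition \ref{prop:base}. Hence $x\in O_{X'}$ and the rank is $n$.

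We now apply Proposition \ref{prop:step}. Case a) applies to $\PP U_y$, and to $\tilde Y$ if $t\leq n$. If $t=n+1$, case b) applies to $\tilde Y$. Its hypothesis holds away from the exceptional divisor by Proposition \ref{prop:mild}. It holds along the exceptional divisor because a general member of $U_y$ is smooth, by Bertini's theorem and the goodness of $\PP U_y$. So all these families are good in dimension $r$.

Let $X$ be general of dimension $r$, and let $(x,y)$ be a singular point. Suppose $y\in B_Y$. As $\dim\PP U_y<r$, goodness says that $\dd_x:U_y\to T_X^\vee$ is injective, so the rank is $\min(t,d)$. If $y\notin B_Y$, then $x\in O_X$ and the rank is $r$, which forces $r=t\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Put $\rho=\min(t,d)$. Let $(x,y)$ be a singular point of $\pi^*\Theta$. By Proposition \ref{prop:main} we may assume $y\in B_Y$, after exchanging the factors if $r=t$. Let $y_1,\dots,y_\rho$ be local equations of the smooth scheme $B_Y$, and write $\theta=\sum y_jg_j$. The mixed Hessian has rank $\rho$, so the $\dd_xg_j$ are independent. Thus the $y_j$ and $g_j$ are part of a coordinate system, and the singularity is transversal $\mathrm{A}_1$. This also shows that the base scheme $Z_y\subset X$ of $U_y$ is a smooth complete intersection of $\rho$ members of $|L_X|$.

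The singular locus of $\pi^*\Theta$ is $\bigcup_{y\in B_Y}Z_y\times\{y\}$, together with the symmetric union if $r=t$. If $d\leq t$, then $Z_y=B_X$, which gives i). If $t<d$, then $B_Y=O_Y$, and also $B_X=O_X$ when $r=t$. These sets are empty unless $(\delta,t)$ is exceptional, which gives iii).

In the exceptional case $|O_Y|=d\nu$ by \eqref{eq:odd}. The kernel of $\pi$ has order $d^2$ and acts freely on $O_Y$. This gives ii) for $t<r$. If $t=r$, each $Z_y$ has $d\cdot t!$ points, and the two unions meet in $O_X\times O_Y$. So $\Theta$ has $(2d^2\nu\,t!-d^2\nu^2)/d^2$ nodes.
\end{proof}

\subsection{Computation of the Gauss Degree}
\begin{proof}[Proof of Theorem \ref{thm:degree}]
We apply \eqref{eq:A1}. Let $\alpha=c_1(L_X)$ and $\beta=c_1(L_Y)$, so that $\alpha^r=d\,r!$, $\beta^t=d\,t!$ and $\pi^*\ell=\alpha+\beta$.

Suppose $d\leq t$. Then $(g!-\deg\GG_\Theta)/(r!\,t!)$ is the coefficient of $\alpha^r\beta^t$ in
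\[ \Big(\frac{\alpha\beta}{(1-\alpha)(1-\beta)}\Big)^d\Big(1+\frac1{1-\alpha-\beta}\Big)\,. \]
Since $1-\alpha-\beta=(1-\alpha)(1-\beta)-\alpha\beta$, we have
\[ \frac1{1-\alpha-\beta}=\sum_{j\geq0}\frac{(\alpha\beta)^j}{(1-\alpha)^{j+1}(1-\beta)^{j+1}}\,. \]
So the coefficient is $\binom{r-1}{d-1}\binom{t-1}{d-1}+\sum_{j\geq d}\binom rj\binom tj$. The first formula now follows from $\sum_{j\geq0}\binom rj\binom tj=\binom gt$. For $t<d$ that formula gives $g!$, which is the degree when $\Theta$ is smooth.

Let $(\delta,t)$ be exceptional. If $t<r$, each of the $\nu/d$ components contributes
\[ \int_X\Big(\frac\alpha{1-\alpha}\Big)^t\Big(1+\frac1{1-\alpha}\Big)=d\,r!\left(\binom{r-1}{t-1}+\binom rt\right)=d\,g\,(r-1)!\binom rt\,. \]
If $t=r$, each node contributes $2$.
\end{proof}

\subsection{Application to the Andreotti-Mayer Loci}
We follow the method of Andreotti and Mayer \cite{AM}, as Debarre does in \cite{Deb}.

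\begin{lemma}\label{lem:koszul}
Let $U\subset\HH^0(X,L_X)$ have dimension $\rho<\dim X$, and suppose that its base scheme $Z$ is smooth of codimension $\rho$. Then $Z$ is connected, and the map
\[ T_X\otimes U\to\HH^0(Z,L_X)\,,\qquad\xi\otimes q\mapsto\partial_\xi q|_Z\,, \]
is injective.
\end{lemma}
\begin{proof}
A complete intersection of ample divisors of positive dimension is connected. Compose the map with the coboundary to $\HH^1(X,I_Z\otimes L_X)$. Under the isomorphism $T_X\simeq\HH^1(X,\BO_X)$ given by $c_1(L_X)$, the result is the natural map $\HH^1(X,\BO_X)\otimes U\to\HH^1(X,I_Z\otimes L_X)$. This is injective by the Koszul resolution, because $\HH^j(X,L_X^{-j})=0$ for $1\leq j<\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AM}]
Put $\rho=\min(t,d)$. By Theorem \ref{thm:sing}, $\Art\subset\mathcal{N}^{(g)}_{g-2\rho}$. Let $\tau_0\in\mathfrak{H}_g$ be a period of a general $(A,\Theta)\in\Art$. Consider an arc $\tau_0+\epsilon^m\omega+\cdots$ in the preimage of $\mathcal{N}^{(g)}_{g-2\rho}$, where $\omega\in\Sym^2T_A$.

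The limit of the singular loci along the arc has dimension at least $g-2\rho$, so it contains a component $B_0$ of $\Sing(\Theta)$. Near a point of $B_0$ write $\theta=\sum w_i^2$. By the heat equation, the deformed function is $\theta+\epsilon^m(\omega(\partial)\theta+O(\epsilon))$, up to the normalization of $\omega$. At its singular points $w_i=O(\epsilon^m)$, and hence $\omega(\partial)\theta$ vanishes on $B_0$. So the tangent cone to $\mathcal{N}^{(g)}_{g-2\rho}$ lies in the union of the finitely many linear spaces $\{\omega\mid\omega(\partial)\theta|_{B_0}=0\}$.

Each of these spaces meets $T_X\otimes T_Y$ trivially. If $t\leq d$, then $t<r$, the component $B_0$ is the image of some $Z_y\times\{y\}$, and $T_Y\simeq U_y$. So the assertion is Lemma \ref{lem:koszul} for $U_y$. If $d<t$, then $B_0$ is the image of $B_X\times B_Y$. For $\omega\in T_X\otimes T_Y$, the section $\omega(\partial)\theta$ is the image of $\omega\otimes\sum_\gamma\phi_\gamma\otimes\psi_\gamma$ under the tensor product of the injections of Lemma \ref{lem:koszul} for $X$ and $Y$.

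Thus $\mathcal{N}^{(g)}_{g-2\rho}$ has codimension at least $rt$ at $(A,\Theta)$, and this is the codimension of $\Art$.
\end{proof}

\end{document}
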